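# The Discontinuous Onset of the Twist-Grain-Boundary Phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** The twist-grain-boundary (TGB) phase is regarded as the Abrikosov lattice of a chiral smectic, which screw dislocations enter with infinite spacing at a lower critical chirality. This article shows that the analogy fails at onset once the London theory includes the anharmonic terms that rotational invariance demands. For weak anharmonicity, matching upper and lower bounds prove that the transition to the Renn–Lubensky structure is first order. They also give its location, the two defect spacings, and the jump in twist. A further bound excludes a dilute onset for arbitrarily curved and arranged dislocations.

## I. Introduction

Much of our understanding of defects in soft materials is borrowed from hard ones. The best-known loan is de Gennes' analogy between smectics and superconductors [1], which led Renn and Lubensky to the TGB phase [2]. As reviewed in Ref. [3], chirality plays the part of the magnetic field and screw dislocations that of flux lines. In the harmonic theory, the dislocations repel exponentially [2,4]. They therefore appear when the chirality just pays for one isolated line, and the twist grows continuously from zero.

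Smectic elasticity, however, is not harmonic [5]. Kamien and Lubensky found that dislocations a distance $l$ apart in one grain boundary have an anharmonic interaction of order $l^{-2}\ln l$ [6]. A Comment on their work disputed its repulsive sign and pointed to a connection with a discontinuous transition [7]. Attraction within a boundary does not settle the question, because whole boundaries could still enter one at a time. Interactions between boundaries were later computed for particular layer shapes [8,9]. These calculations evaluate trial structures, so they give only upper bounds. To my knowledge there has been no lower bound, and no proof that the twist jumps.

In this article, I will show that the leading interaction is an attraction of order $l^{-2}\ln^2 l$, mediated by the mean layer spacing. The underlying mechanism is that of Larkin and Pikin [10], which has been applied to solitons and to vortices in compressible solids [11]. What is new here is its universal strength in a smectic and a matching lower bound that holds for all distortions of the layers and the director. Section II states the results, Secs. III–VI prove them, and Sec. VII describes their limits.

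## II. Twisted Smectics

### A. The Elastic Energy

Let the layers be the surfaces $z-u={\rm const}$, with preferred spacing $d$. The operator $\nabla$ acts on $\mathbf x=(x,y)$, the curl is a scalar, $r=|\mathbf x|$, and $\mathbf w^*=(w_y,-w_x)$. The tilt of the layer normal is $\mathbf t=-\nabla u$, and that of the director is $\mathbf v$. The compression and the bend are

$$e=-\partial_z u+\tfrac12|\mathbf t|^2,\qquad \mathbf b=\partial_z\mathbf v+(\mathbf v\cdot\nabla)\mathbf v .\tag{1}$$

At chirality $h$, the free energy density is

$$f=\tfrac12\left\{D|\mathbf t-\mathbf v|^2+K_1(\nabla\cdot\mathbf v)^2+K_2(\nabla\times\mathbf v)^2+Be^2+K_3|\mathbf b|^2\right\}-h\,\nabla\times\mathbf v .\tag{2}$$

Without the quadratic terms in Eq. (1), this is the harmonic energy of Ref. [3] with a chiral term added. With them, it is exactly invariant under the small-angle form of a rotation,

$$\mathbf x\to\mathbf x+\mathbf c z,\qquad \mathbf t\to\mathbf t+\mathbf c,\qquad \mathbf v\to\mathbf v+\mathbf c .\tag{3}$$

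We measure $\mathbf x$ in units of the twist penetration depth $\lambda=(K_2/D)^{1/2}$. The units of $z$, tilt, $h$, and line energy are $\lambda^2/d$, $d/\lambda$, $Dd$, and $Dd^2$. The anharmonicity is then

$$g=Bd^2/K_2 ,$$

which is small near the transition to the nematic, where $B$ softens.

### B. Dislocations

Consider elementary dislocations of one sign along smooth curves $\mathbf X_i(z)$. Each has a core profile $\eta_i=\eta(\mathbf x-\mathbf X_i)$. The function $\eta\ge0$ is smooth and radial, has unit integral, and vanishes for $r\geq\xi$. Cores do not overlap. Outside them $u$ exists locally, and in general

$$\nabla\times\mathbf t=\omega\equiv\sum_i\eta_i,\qquad \nabla e=\partial_z\mathbf t+\tfrac12\nabla|\mathbf t|^2-\sum_i\eta_i\dot{\mathbf X}_i^{*}.\tag{4}$$

A constant core energy only shifts $h$. A core tension $T$ also penalizes the misalignment $\mathbf U_i=\int\eta_i\mathbf v-\dot{\mathbf X}_i$ between a line and the director. Integrals are over the $xy$ plane.

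A *texture* of twist $k>0$ is any smooth configuration of lines and fields that obeys Eq. (4) and has the following symmetries. It is periodic in $y$ and $z$, and it is invariant under some translation $P\hat{\mathbf x}$ combined with Eq. (3) for $\mathbf c=kP\hat{\mathbf y}$. The periods are arbitrary. In each plane of constant $z$, the fields $\mathbf t-kx\hat{\mathbf y}$ and $\mathbf v-kx\hat{\mathbf y}$ are then doubly periodic, and the areal density of lines is $k$.

Write $\langle\cdot\rangle$ for a volume average and $[\,\cdot\,]$ for an average over lines and over $z$. The free energy density of a texture is $k(\mathcal E-h)$, where the energy per unit length of line is

$$\mathcal E=\frac1{2k}\left\langle|\mathbf t-\mathbf v|^2+\kappa(\nabla\cdot\mathbf v)^2+(\nabla\times\mathbf v)^2\right\rangle+\frac g{2k}\left\langle e^2+\beta|\mathbf b|^2\right\rangle+\frac{g\theta}2\left[|\mathbf U_i|^2\right].\tag{5}$$

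The ratios $\kappa=K_1/K_2>0$, $\beta=K_3/B\lambda^2\ge0$, and $\theta=T/Bd^2>0$ are held fixed. The untwisted smectic has free energy zero.

A *stack* is a texture whose lines have the Renn–Lubensky arrangement

$$\mathbf X_{jm}(z)=\left(jl_b,\ ml_d+jz/l_d\right),\qquad k=\frac1{l_dl_b},\tag{6}$$

with $j$ and $m$ integers. The spacings $l_d,l_b\ge2\xi$ are arbitrary. So are the fields, which need not share the symmetry or the primitive cell of the lines.

### C. A Tutorial Estimate

Let $\mathbf t_0$ be the azimuthal field with curl $\eta$. Outside the core, it compresses the layers by $e_0=\frac12|\mathbf t_0|^2=1/8\pi^2r^2$. The integral of $e_0$ over a cell of side $l$ is $M\approx(\ln l)/4\pi$.

A uniform dilation $\epsilon$ changes the energy per line by $g(\frac12l^2\epsilon^2-M\epsilon)$, whose minimum is $-gM^2/2l^2$. This attraction overcomes the London repulsion $e^{-l}$ beyond $l\approx L$, and the gain is about $g\Delta$, where

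$$L=\ln\frac1g,\qquad \Delta=\frac{\ln^2L}{32\pi^2L^2}.\tag{7}$$

This estimate is not a proof. Other anharmonic terms are smaller by only one logarithm, and dilated layers can buckle.

### D. The Main Results

Let $\tau_0=\eta*K_0/2\pi$, where $K_0$ and $I_0$ denote modified Bessel functions. The London director of one line is $\mathbf v_0=\mathbf t_0-(\nabla\tau_0)^*$, and its bend is $\mathbf b_0=-|\mathbf v_0|^2\hat{\mathbf r}/r$. The energy of these fields,

$$h_1=\mathcal E_0+\frac g2\int\left(e_0^2+\beta|\mathbf b_0|^2\right),\qquad \mathcal E_0=\frac12\int\eta\,\tau_0 ,\tag{8}$$

is the critical chirality that the Abrikosov analogy predicts, to first order in $g$.

From here on, $g$ is below a threshold $g_0>0$. This threshold and all constants $C$, $c$, and $O(\cdot)$ depend only on $\kappa$, $\beta$, $\theta$, and $\eta$.

**Result 1 (all textures).**

(a) The infimum of $\mathcal E$ lies between $h_1-Cg\Delta$ and $h_1-g\Delta(1-C/\ln L)$.

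(b) In any texture with $\mathcal E\le h_1-g\Delta/2$, a fraction at least $L^{-C}$ of the line length lies within a distance $4L$ of another line, however small $k$ is.

Thus twist enters below $h_1$, and it does not enter as a gas of widely separated lines.

**Result 2 (stacks).** Let $h_c$ be the infimum of $\mathcal E$ over stacks. Then

$$h_c=h_1-g\Delta\left\{1+O(1/\ln L)\right\}.\tag{9}$$

For $h_c<h\le h_c+g\Delta/\ln L$, every stack of negative free energy has

$$l_d=L\left\{1+O(1/\ln L)\right\},\qquad l_b=L\left\{1+O(1/\ln L)\right\}.\tag{10}$$

The infimum of the free energy over stacks and the untwisted smectic vanishes for $h\le h_c$. In the interval above, it equals $-(h-h_c)L^{-2}\{1+O(1/\ln L)\}$. The transition is therefore first order.

## III. London Fields

### A. General Properties

For given lines, let $\mathbf t^L$ be the divergence-free field with curl $\omega$ such that $\mathbf t^L-kx\hat{\mathbf y}$ is periodic with zero mean in each plane. Put

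$$\tau=\sum_i\tau_0(\mathbf x-\mathbf X_i),\qquad \mathbf v^L=\mathbf t^L-(\nabla\tau)^* .$$

Then $(1-\nabla^2)\tau=\omega$, $\nabla\times\mathbf v^L=\tau$, and $\nabla\cdot\mathbf v^L=0$. Because the cores are disjoint, $\mathbf t^L-\mathbf v^L$ and its gradient are bounded by $C$.

Write $\mathbf t=\mathbf t^L+\mathbf t'$ and $\mathbf v=\mathbf v^L+\mathbf v'$. After integration by parts, the cross terms in the first average of Eq. (5) reduce to $\langle\tau\,\nabla\times\mathbf t'\rangle=0$. That term of Eq. (5) therefore equals $\mathcal E_0+\mathcal I+\mathcal N$, with

$$\mathcal I=\frac{\gamma^2}{4\pi}\Big[\sum_{j\ne i}K_0(|\mathbf X_i-\mathbf X_j|)\Big],\qquad \mathcal N\ge\frac ck\left\langle|\mathbf t'-\mathbf v'|^2+|\nabla\mathbf v'|^2\right\rangle .\tag{11}$$

Here $\gamma=\int\eta\, I_0(r)\ge1$, and $\mathcal N$ is the same term evaluated on $\mathbf t'$ and $\mathbf v'$. The inequality uses the periodicity of $\mathbf v'$.

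A *window* $\Omega$ is one of two shapes centered at the origin:

- a disc of radius $R$, with $L/16\le R\le L$;
- a rectangle with sides between $L/2$ and $4L$, in which case we set $R=4L$.

Define $M=\int_\Omega e_0$ and

$$\sigma_0=\left(e_0-M/|\Omega|\right)\mathbf 1_\Omega,\qquad \mathbf m_0=\mathbf b_0\,\mathbf 1_{r<L/16}.$$

We have $M=(\ln L)/4\pi+O(1)$, $\int\sigma_0=0$, $\int|\sigma_0|\le C\ln L$, and $\int\sigma_0e_0=\int\sigma_0^2$. Since $e_0=O(r^{-2})$ and $\mathbf b_0=O(r^{-3})$,

$$\mathcal E_0+\frac g2\int\left(\sigma_0^2+\beta|\mathbf m_0|^2\right)=h_1-g\Delta\left\{\frac{L^2}{|\Omega|}+O\!\left(\frac1{\ln L}\right)\right\}.\tag{12}$$

Near line $i$, write $\mathbf t^L=\mathbf t_0+\mathbf H$, with $\mathbf t_0$ centered on that line. The field $\mathbf H$ is harmonic away from the other cores. If all other lines are at least $L/8$ from the window centered on line $i$, then in that window

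$$\mathbf v^L=\mathbf v_0+\mathbf H+O(e^{-L/10}).\tag{13}$$

The same estimate holds for the gradient.

### B. The Stack

For a stack, put $w=x+iy$ and $w_j=jl_b+ijz/l_d$. Outside the cores,

$$t^L_x-it^L_y=\frac1{2il_d}\sum_j\coth\frac{\pi(w-w_j)}{l_d},\tag{14}$$

summed symmetrically in $j$. All lines are equivalent, and $\mathbf t^L-\dot{\mathbf X}_i$ and $\mathbf v^L-\dot{\mathbf X}_i$ are odd about line $i$.

Suppose that $l_d,l_b\ge L/2$, and consider the cell $|x|\le l_b/2$, $|y|\le l_d/2$. The $w$ derivative of the $j$th term, $j\ne0$, is bounded in modulus by

$$\frac{\pi}{2l_d^2}\sinh^{-2}\frac{\pi(x-jl_b)}{l_d}\le\frac1{2\pi(x-jl_b)^2}.\tag{15}$$

The other lines of the row $j=0$ contribute at most $\sum_{m\ne0}|w-iml_d|^{-2}/2\pi$. Throughout the cell, therefore,

$$|\nabla\mathbf H|\le CL^{-2},\qquad |\mathbf H|\le CrL^{-2}.\tag{16}$$

## IV. A Stack That Beats the Single Line

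Choose $l_d=l_b=l=L+2\ln L$, and let $\Omega$ be the square cell. Take $\mathbf t=\mathbf t^L$ and $\mathbf v=\mathbf v^L$. Then $\mathcal N=0$, $\mathbf U_i=0$, and $\mathcal I\le Ce^{-l}=Cg/L^2$.

The right side of the second of Eqs. (4) is periodic, curl-free, and odd. It is thus the gradient of a periodic function $e$, which we choose to have zero mean in each plane.

In $\Omega$, that equation reads $\nabla(e-\frac12|\mathbf t|^2)=\partial_z\mathbf H$. Row $j$ has slope $j/l$, so the left member of Eq. (15) gives $|\partial_z\mathbf H|\le CL^{-3}$. By Eq. (16), $\frac12|\mathbf t|^2=e_0+O(L^{-2})$. It follows that

$$e=\sigma_0+O(L^{-2}),\qquad \int_\Omega e^2=\int\sigma_0^2+O(L^{-2}\ln L).$$

The $z$ derivative of the remainder in Eq. (13) is also exponentially small. Hence $\mathbf b=\mathbf b_0+O(L^{-2}/(1+r))$, and $\int_\Omega|\mathbf b|^2=\int|\mathbf m_0|^2+O(L^{-2})$. Equation (12) now gives

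$$\mathcal E\le h_1-g\Delta\,(1-C/\ln L).\tag{17}$$

## V. A Lower Bound

The idea is to attach a trial stress of zero integral to every line. Such a stress does no work against a change in the mean layer spacing, and it eliminates all $z$ derivatives of the fields.

We treat two cases together.

- **Disc case.** The texture is arbitrary and $\Omega$ is a disc. A line is *crowded* at height $z$ if another line lies within $4R$, and *free* otherwise. The crowded fraction of the line length is $\nu$.
- **Rectangle case.** The texture is a stack with $l_d,l_b\ge L/2$. The rectangle has sides $\min(l_b,4L)$ along $x$ and $\min(l_d,4L)$ along $y$. All lines count as free, and $\nu=0$.

Let $\sigma_i$ and $\mathbf m_i$ be $\sigma_0$ and $\mathbf m_0$ centered on line $i$, and let $\sigma$ and $\mathbf m$ be their sums. The symbol $\mathcal P$ stands for a fixed power of $L$ that may change from line to line, so that $g\mathcal P\to0$. We will prove

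$$\mathcal E\ge h_1+\mathcal I-g\Delta\left(\frac{L^2}{|\Omega|}+\frac C{\ln L}\right)-g\mathcal P\sqrt\nu+\frac g{2k}\left\langle(e-\sigma)^2\right\rangle .\tag{18}$$

### A. Following a Line

Completing squares gives

$$\frac{\langle e^2+\beta|\mathbf b|^2\rangle}{2k}\ge\left[\int\sigma_ie+\beta\int\mathbf m_i\cdot\mathbf b\right]-\frac{\langle\sigma^2+\beta|\mathbf m|^2\rangle}{2k}+\frac{\langle(e-\sigma)^2\rangle}{2k}.\tag{19}$$

Only crowded lines have overlapping windows, and at most $\mathcal P$ windows meet any given one. Thus

$$k^{-1}\langle\sigma^2+\beta|\mathbf m|^2\rangle\le\int(\sigma_0^2+\beta|\mathbf m_0|^2)+\mathcal P\nu .\tag{20}$$

We can write $\sigma_0=\nabla\cdot\mathbf A$, with $\mathbf A$ odd, supported in $\Omega$, and bounded by $\mathcal P$. For the disc, take $\mathbf A$ radial. For the rectangle, let $\bar\sigma(y)$ be the mean of $\sigma_0$ over $x$, and take $A_x=\int_0^x(\sigma_0-\bar\sigma)\,dx'$ and $A_y=\int_0^y\bar\sigma\,dy'$.

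Let $\mathcal D_i=\partial_z+\dot{\mathbf X}_i\cdot\nabla$. The identity $(\mathbf c\cdot\nabla)\mathbf t=\nabla(\mathbf c\cdot\mathbf t)-\omega\mathbf c^*$ turns Eqs. (4) and (1) into

$$\nabla e=\mathcal D_i\mathbf t+\tfrac12\nabla|\mathbf t-\dot{\mathbf X}_i|^2+\sum_j\eta_j(\dot{\mathbf X}_i-\dot{\mathbf X}_j)^*,$$

$$\mathbf b=\mathcal D_i\mathbf v+\big((\mathbf v-\dot{\mathbf X}_i)\cdot\nabla\big)\mathbf v .$$

Integrate the first equation against $-\mathbf A_i$ and the second against $\mathbf m_i$. The terms in $\mathcal D_i$ become $z$ derivatives of $\int\mathbf A_i\cdot\mathbf t$ and $\int\mathbf m_i\cdot\mathbf v$. These integrals are invariant under Eq. (3), since $\mathbf A$ and $\mathbf m_0$ are odd. Their averages over lines are periodic in $z$, so the derivatives average to zero.

The square bracket in Eq. (19) therefore equals $[W_i-J_i]$, where

$$W_i=\tfrac12\int\sigma_i|\mathbf t-\dot{\mathbf X}_i|^2+\beta\int\mathbf m_i\cdot\big((\mathbf v-\dot{\mathbf X}_i)\cdot\nabla\big)\mathbf v,$$

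$$J_i=\sum_j\int\eta_j\,\mathbf A_i\cdot(\dot{\mathbf X}_i-\dot{\mathbf X}_j)^* .$$

For a free line, $J_i=0$.

### B. Departures from the London Fields

Let $\mathcal B_i$ be the disc of radius $2R$ about line $i$, and define

$$n_i^2=\int_{\mathcal B_i}\left(|\mathbf t'-\mathbf v'|^2+|\nabla\mathbf v'|^2\right),\qquad Z_i=1+\sup_{\mathcal B_i}|\nabla\mathbf t^L| .$$

No point lies in more than $\mathcal P$ of these discs. Hence

$$[n_i^2]\le\mathcal P\mathcal N,\qquad [Z_i^4]\le\mathcal P .\tag{21}$$

The first bound follows from Eq. (11). For the second, note that $\nabla\mathbf t^L$ is a constant of size $k$ plus second-order Riesz transforms of $\omega-k$. These transforms are bounded in $L^4$, with a constant that is the same for every flat torus [12]. Since the cores are disjoint, the fourth powers of the first and second derivatives of $\mathbf t^L$ have averages at most $Ck$. The Sobolev inequality on $\mathcal B_i$ then gives the bound.

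Now put

$$\mathbf q=\mathbf t^L-\int\eta_i\mathbf v^L,\qquad \mathbf p=\mathbf v^L-\int\eta_i\mathbf v^L,$$

$$\delta\mathbf v=\mathbf v'-\int\eta_i\mathbf v',\qquad \delta\mathbf t=\delta\mathbf v+\mathbf t'-\mathbf v' .$$

With these definitions,

$$\mathbf t-\dot{\mathbf X}_i=\mathbf q+\mathbf U_i+\delta\mathbf t,\qquad \mathbf v-\dot{\mathbf X}_i=\mathbf p+\mathbf U_i+\delta\mathbf v .$$

On $\mathcal B_i$, the fields $\mathbf q$, $\mathbf p$, and $\nabla\mathbf p$ are bounded by $\mathcal PZ_i$. By the Poincaré inequality, $\delta\mathbf t$ and $\delta\mathbf v$ have $L^2$ norms at most $\mathcal Pn_i$.

Two terms drop out when $W_i$ is expanded. The term $|\mathbf U_i|^2\int\sigma_i$ vanishes because $\int\sigma_0=0$. The term $\int\mathbf m_i\cdot(\mathbf U_i\cdot\nabla)\mathbf p$ vanishes because $\mathbf m_0$ is the gradient of a compactly supported function and $\nabla\cdot\mathbf p=0$. What remains is

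$$W_i=\Phi_i+\mathbf U_i\cdot\int\sigma_i\mathbf q+\rho_i,\qquad \Phi_i=\tfrac12\int\sigma_i|\mathbf q|^2+\beta\int\mathbf m_i\cdot(\mathbf p\cdot\nabla)\mathbf p .$$

Every term of $\rho_i$ contains $\delta\mathbf t$, $\delta\mathbf v$, or $\nabla\mathbf v'$, so $|\rho_i|\le\mathcal Pn_i(Z_i+|\mathbf U_i|+n_i)$. Young's inequality, Eq. (21), and $g\mathcal P\to0$ give

$$g[|\rho_i|]\le\tfrac12\mathcal N+\tfrac14g\theta[|\mathbf U_i|^2]+g^2\mathcal P .\tag{22}$$

This is the step that controls buckling of the layers.

### C. Free Lines

For a free line, $\int\sigma_i\mathbf q=0$. In the rectangle case, this holds because $\mathbf q$ is odd. In the disc case, $\mathbf t_0$ is odd and $\mathbf q-\mathbf t_0$ is harmonic, so the mean value property applies.

Let $S_i=L^{-2}+\sup|\nabla\mathbf H|$, with the supremum taken over the window of line $i$. By Eq. (13), both $\mathbf q-\mathbf t_0$ and $\mathbf p-\mathbf v_0$ are $O((1+r)S_i)$, and $\nabla(\mathbf p-\mathbf v_0)=O(S_i)$. Since $S_i\le L^2S_i^2$,

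$$\tfrac12|\mathbf q|^2=e_0+O(L^2S_i^2),\qquad (\mathbf p\cdot\nabla)\mathbf p=\mathbf b_0+O(L^2S_i^2).$$

Consequently,

$$\Phi_i=\int(\sigma_0^2+\beta|\mathbf m_0|^2)+O(S_i^2L^2\ln L).\tag{23}$$

It remains to show that

$$[S_i^2\,\mathbf 1_{\rm free}]\le CL^{-4}+\mathcal P\nu .\tag{24}$$

In the rectangle case, this is Eq. (16).

In the disc case, let $\chi$ be a smooth radial mollifier of radius $R$. On $\mathcal B_i$, harmonicity gives

$$\nabla\mathbf H=\chi*\nabla\mathbf H=\chi*\nabla\mathbf t^L+O(L^{-2}).$$

The mean value property then gives

$$S_i^2\le CL^{-4}+CL^{-2}\int_{\mathcal B_i}|\chi*\nabla\mathbf t^L|^2 .$$

The discs $\mathcal B_i$ of free lines are disjoint. By Parseval's theorem,

$$\langle|\chi*\nabla\mathbf t^L|^2\rangle=\langle(\chi*\omega)^2\rangle\le k(CL^{-2}+\mathcal P\nu),$$

because only crowded lines have overlapping smeared cores. Equation (24) follows.

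### D. Crowded Lines

Crude bounds suffice for a crowded line: $|\Phi_i|\le\mathcal PZ_i^2$ and $|\int\sigma_i\mathbf q|\le\mathcal PZ_i$. At most $\mathcal P$ lines $j$ contribute to $J_i$. Each is crowded and has its core in $\mathcal B_i$, so

$$|\dot{\mathbf X}_i-\dot{\mathbf X}_j|\le|\mathbf U_i|+|\mathbf U_j|+\mathcal P(Z_i+n_i).$$

The Schwarz inequality and Eq. (21) give $[Z_i^2\mathbf 1_{\rm crowded}]\le\mathcal P\sqrt\nu$. Applying Young's inequality again, we find

$$g\left[\mathbf 1_{\rm crowded}\Big(|\Phi_i|+\Big|\mathbf U_i\cdot\!\int\sigma_i\mathbf q\Big|+|J_i|\Big)\right]\le\tfrac12\mathcal N+\tfrac14g\theta[|\mathbf U_i|^2]+g\mathcal P\sqrt\nu .\tag{25}$$

Now insert Eqs. (19), (20), and (22)–(25) in Eq. (5). The terms in $\mathcal N$ and $[|\mathbf U_i|^2]$ are absorbed by the corresponding positive terms of the energy. The errors $g^2\mathcal P$ and $gL^{-2}\ln L$ are $O(g\Delta/\ln L)$. Equation (12) then yields Eq. (18).

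## VI. The Transition

### A. Arbitrary Textures

Take a disc with $R=L/16$. By Eq. (11), $\mathcal I\ge\nu K_0(L/4)/4\pi\ge\nu g^{1/3}$. Therefore $\mathcal I-g\mathcal P\sqrt\nu\ge-g^{5/3}\mathcal P$, and Eq. (18) gives $\mathcal E\ge h_1-Cg\Delta$. Together with Eq. (17), this proves Result 1(a).

Next take $R=L$, so that $L^2/|\Omega|=1/\pi$. If $\mathcal E\le h_1-g\Delta/2$, then Eq. (18) requires

$$\mathcal P\sqrt\nu\ge\Delta\left(\frac12-\frac1\pi-\frac C{\ln L}\right).$$

Hence $\nu\ge L^{-C}$, which is Result 1(b).

### B. Stacks

Consider any stack with $\mathcal E\le h_c+g\Delta/\ln L$. By Eq. (17), it satisfies

$$\mathcal E\le h_1-g\Delta(1-C/\ln L).\tag{26}$$

Since $\mathcal E\ge\mathcal E_0+\mathcal I$, we have $\mathcal I\le Cg$. Keep in $\mathcal I$ only the two nearest lines of the same row and the two adjacent rows. The offset between rows is uniformly distributed as $z$ varies, and $\int_{-\infty}^\infty K_0(\sqrt{l_b^2+y^2})\,dy=\pi e^{-l_b}$. Thus

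$$\frac{K_0(l_d)}{2\pi}+\frac{e^{-l_b}}{2l_d}\le Cg .\tag{27}$$

In particular, $l_d\ge L-\ln L$.

Suppose that $l_b<L/2$. Equation (27) then forces $l_d\ge cg^{-1/2}$. At most $8L/l_b$ other rows lie within $4L$ of a given line. Each brings a line within $4L$ of it for a fraction at most $8L/l_d$ of the heights. The crowded fraction is therefore at most $CL^2g^{1/2}$, which contradicts Result 1(b).

So $l_b\ge L/2$, and the rectangle case applies. Equations (18) and (26) give

$$\min(l_d,4L)\,\min(l_b,4L)\le L^2(1+C/\ln L).\tag{28}$$

Both factors are at least $L/2$, so neither can equal $4L$. With $l_d<4L$, Eq. (27) gives $l_b\ge L-\ln L-C$. The two lower bounds on the spacings and Eq. (28) prove Eq. (10). Substituting them in Eq. (18) proves the lower bound in Eq. (9), and Eq. (17) supplies the upper bound.

For $h_c<h\le h_c+g\Delta/\ln L$, a stack of negative free energy has $\mathcal E<h$, so it is among those just considered. Its twist is $k=L^{-2}\{1+O(1/\ln L)\}$. Taking the infimum of $k(\mathcal E-h)$ completes the proof of Result 2.

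### C. Physical Consequences

In physical units, the spacings and the pitch at onset are, asymptotically,

$$l_d\simeq l_b\simeq\lambda\ln\frac{K_2}{Bd^2},\qquad \text{pitch}\simeq\frac{2\pi\lambda^2}{d}\ln^2\frac{K_2}{Bd^2}.$$

All three diverge at onset in the harmonic theory. The threshold is lowered by

$$h_1-h_c\simeq\frac{Bd^3}{\lambda^2}\,\frac{\ln^2L}{32\pi^2L^2}.$$

None of these leading forms depends on $K_1$, $K_3$, or the core.

The layer spacing jumps as well. For the stacks just considered, the last term of Eq. (18) gives $\langle(e-\sigma)^2\rangle\le CL^{-4}\ln L$. More than $L/4$ from every line, $\sigma=-(\ln L)/4\pi L^2+O(L^{-2})$. In the mean-square sense, the layers there are dilated by the fraction

$$\frac{\delta d}{d}\simeq\frac{d^2}{\lambda^2}\,\frac{\ln L}{4\pi L^2}.$$

## VII. Prospects

### A. Other Structures

The jump in the mean twist has been proved among Renn–Lubensky stacks, the class in which the continuous transition was derived. For arbitrary textures, Result 1 fixes the order of the threshold shift and excludes widely separated lines. It does not exclude a continuous entry of dense bundles or slabs of dislocations. Whether such objects can beat the stack remains open.

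### B. Real Materials

The results concern the small-angle energy of Eq. (5), without thermal fluctuations. Terms of higher order in the tilt that multiply $D$, $K_1$, and $K_2$ have been omitted. I expect them to change $M$ only by a constant, which would not affect the leading behavior, but I have not proved this.

For $K_2\approx5\times10^{-7}$ dynes and $d\approx30$ Å, small $g$ requires $B$ well below $6\times10^6$ dynes/cm². The relative corrections decay only as $1/\ln L$, so the formulas above are at best rough guides to real materials. The qualitative prediction is that the pitch remains finite at the smectic-$A$ boundary and that the layers dilate there discontinuously.
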